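\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\textbf{\large EXISTENCE OF EXACT COUETTE FLOWS AT ARBITRARY SHEAR RATE\\[2mm]
FOR THE NONLINEAR FOKKER--PLANCK MODEL OF A RAREFIED GAS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Makashev and Nosik observed that the moment equations of a sheared Maxwell gas are formally compatible with a constant pressure tensor, a linear velocity and a parabolic temperature. Nonnegative distribution functions with this structure have been known for collision operators of relaxation type. We prove that they exist, at every shear rate, for the nonlinear kinetic Fokker--Planck equation. The result extends to the ellipsoidal Fokker--Planck model, at every shear rate when its diffusion matrix is unconditionally positive definite, and at small shear rates for every Prandtl number. At large shear rate $a$ the viscosity and the thermal conductivity are of order $a^{-4/3}$. A scaling limit gives a heat-conducting state in which Fourier's law is exact at every local Knudsen number. The proofs rest on an identity that converts free transport into an additive coalescent.

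\medskip\noindent
\textit{Keywords:} Kinetic Fokker--Planck equation, Couette flow, Fourier's law, moment closure, shear thinning, additive coalescent
\end{abstract}

\section{Introduction}

This paper concerns a rarefied gas sheared between two parallel walls, at a rate that is not assumed to be small. The gas is described by the nonlinear kinetic Fokker--Planck equation. We ask whether this equation has steady solutions whose density, velocity and temperature follow elementary profiles exactly, all the way to the walls.

Let $d\ge2$, let $x\in\R$ be the coordinate normal to the walls, and let $v\in\R^d$ be the molecular velocity. A distribution function $f(x,v)\ge0$ has density, mean velocity, temperature tensor and heat flux
\[
\rho=\int f\dd v,\quad \rho u=\int vf\dd v,\quad \rho\Theta=\int (v-u)\otimes(v-u)f\dd v,\quad q=\frac12\int(v-u)|v-u|^2f\dd v .
\]
Its temperature is $\theta=\tr\Theta/d$, its pressure tensor is $P=\rho\Theta$, and its pressure is $p=\rho\theta$. The steady equation is
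\begin{equation}\label{phys}
v_1\partial_xf=\nu\,\nabla_v\cdot\big[(v-u)f+\Pi\nabla_vf\big],\qquad \Pi:=(1-\alpha)\theta I+\alpha\Theta ,
\end{equation}
where $\nu=\nu(\rho,\theta)>0$ is a smooth collision frequency and $\alpha<1$ is a constant. The collision term conserves mass, momentum and energy.

The choice $\alpha=0$ is the standard model \cite{LFH,Dou}, which underlies particle methods for rarefied flows \cite{JTH}. General $\alpha$ gives the ellipsoidal model of Mathiaud and Mieussens \cite{MM}. Its Navier--Stokes viscosity and thermal conductivity are
\begin{equation}\label{NS}
\frac{1}{2(1-\alpha)}\,\frac p\nu\qquad\text{and}\qquad\frac{d+2}{6}\,\frac p\nu ,
\end{equation}
so its Prandtl number is $3/(2(1-\alpha))$. When $\alpha>-1/(d-1)$, the matrix $\Pi$ is positive definite for every $f$ with $\theta>0$.

We measure distance by the variable $s$, with $\mathrm ds=\nu\dd x$. Then \eqref{phys} becomes
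\begin{equation}\label{main}
v_1\partial_sf=\nabla_v\cdot\big[(v-u)f+\Pi\nabla_vf\big].
\end{equation}
This equation is invariant under $f\mapsto\ell_1f(\ell_2s,\ell_2v)$ for $\ell_1,\ell_2>0$, so we may normalize the width of the slab and the size of $\rho$. Throughout,
\[
h=h(s):=s(1-s).
\]

\begin{definition}\label{defC}
Given a shear rate $a>0$, problem $({\rm C})$ is to find a positive solution $f\in C^\infty((0,1)\times\R^d)$ of \eqref{main}, with finite velocity moments and with $\Pi$ positive definite, such that:
\begin{enumerate}
\item[(i)] for some constant matrix $\Sigma$, and with $\gamma:=\tr\Sigma/d$,
\begin{equation}\label{prof}
\rho=1/h,\qquad u=as\,e_2,\qquad \Theta=h\Sigma;\qquad\text{thus}\qquad \theta=\gamma h,\quad P=\Sigma,\quad p=\gamma;
\end{equation}
\item[(ii)] for each homogeneous polynomial $\varphi$ of degree $k\ge2$, the moment $\int\varphi(v-u)f\dd v$ is a polynomial in $s$ of degree at most $k-2$;
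\item[(iii)] the walls emit no thermal energy: $\int_{v_1>0}v_1|v-u|^2f\dd v\to0$ as $s\to0$, and $\int_{v_1<0}v_1|v-u|^2f\dd v\to0$ as $s\to1$.
\end{enumerate}
The reduced viscosity of such a solution is $\eta:=-P_{12}/(pa)$.
\end{definition}

\begin{definition}\label{defF}
Problem $({\rm F})$ is to find a nonnegative solution of \eqref{main} on $(0,\infty)\times\R^d$ with $\rho=1/s$, $u=0$ and $\Theta=sI$, whose moments of each order $k\ge2$ are finite and are polynomials in $s$ of degree at most $k/2-1$.
\end{definition}

\begin{remark}
One returns to \eqref{phys} by setting $x=\int\mathrm ds/\nu$. For the Maxwell law $\nu=\rho$, a solution of $({\rm C})$ has unit mass and fills a slab of width $1/6$. The walls are at zero temperature and the density is unbounded there, as in the known solutions of the BGK model. On every interior slab, $f$ is a smooth flow without Knudsen layers.
\end{remark}

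If the profiles \eqref{prof} are inserted in the right-hand side of \eqref{main}, the equation becomes linear. The difficulty is that the solution of this linear equation must return the prescribed functions $\rho(s)$, $u(s)$ and $\Theta(s)$, although only finitely many constants can be adjusted. The moment equations do not decide whether it does, because the equation of order $k$ contains a moment of order $k+1$.

These problems have a long history. Asmolov, Makashev and Nosik \cite{AMN} solved the moment hierarchy of the Boltzmann equation for Maxwell molecules in steady heat conduction, and found that Fourier's law holds for any gradient. Makashev and Nosik \cite{MN} proposed the structure (i), (ii) for Couette flow. Tij and Santos \cite{TS} showed that it is consistent with the hierarchy, and computed the first corrections to the transport coefficients by a formal expansion in $a$. These works determine moments, and do not construct a nonnegative solution. Distribution functions were obtained for the BGK model \cite{BSD,SBKD,KDSB}, and the Couette solution was extended to the ellipsoidal BGK model \cite{GL}. In such relaxation models, $f$ is given by a quadrature once the profiles are prescribed. Surveys can be found in \cite{GS,San}.

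For the Fokker--Planck operator no such quadrature is available. Recent work in bounded domains provides time-dependent weak solutions \cite{CS}, weakly inhomogeneous solutions \cite{Song}, and steady states of a weakly nonlinear variant \cite{EM}. We know of no earlier solution of $({\rm C})$ for it, at any $a>0$.

Our main result, Theorem~\ref{thC}, solves $({\rm C})$ for every $a>0$ when $\alpha>-1/(d-1)$, and in particular for the standard model. It also solves $({\rm C})$ for small $a$ and any $\alpha<1$, and it gives the behaviour of the transport coefficients at small and large shear. Theorem~\ref{thF} solves $({\rm F})$, uniquely. The corresponding problems for the Boltzmann and Landau operators are not settled here.

The construction uses bridges with exchangeable increments \cite{Kal}. Their connection with the additive coalescent is due to Bertoin \cite{Ber}, and Lemma~\ref{key} below is an infinitesimal, vector-valued relative of it. The analogous link between Burgers' equation and L\'evy processes with one-sided jumps was found by Carraro and Duchon \cite{CD} and Bertoin \cite{Ber98}. The device of fixing the macroscopic fields, solving a linear Fokker--Planck equation and then identifying its moments is also used by Barrett and S\"uli \cite{BS} for polymeric fluids.

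Section~\ref{s2} collects some general tools. In Section~\ref{s3} we introduce a family of velocity laws with polynomial moments, and show that free transport acts on it as a coalescent. In Section~\ref{s4} we add friction and diffusion to the coalescent, obtain solutions of a linear Fokker--Planck equation, and estimate their second moments. Sections~\ref{s5} and~\ref{s6} deduce the solutions of $({\rm C})$ and $({\rm F})$. Section~\ref{s7} discusses the limits of the method.

\section{Preliminaries}\label{s2}

Constants, including those implied by $O(\cdot)$ and $\asymp$, depend only on $d$, $\alpha$ and the orders of the moments involved. For polynomials in $s$ of bounded degree, $O(\cdot)$ refers to the coefficients. This is equivalent to a bound in $L^1(0,1)$ or in $L^\infty(0,1)$.

We identify a measurable family $(\mu_s)_{0<s<1}$ of probability measures on $\R^n$ with the measure $\mu=\mu_s(\mathrm dy)\dd s$ on $[0,1]\times\R^n$. Suppose that $\int|y|^k\dd\mu$ is bounded along a sequence of such measures, for every $k$. By Prokhorov's theorem and uniform integrability, a subsequence converges weakly to a measure of the same form, and
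\begin{equation}\label{conv}
\text{the integrals of all continuous functions of polynomial growth converge.}
\end{equation}

\begin{lemma}\label{conn}
Let $\mathcal J$ be an interval. For $g\in\mathcal J$, let $\cS_g$ be a nonempty connected subset of a metric space. Suppose that $\{(g,\mu):g\in\mathcal J',\ \mu\in\cS_g\}$ is compact for every compact interval $\mathcal J'\subset\mathcal J$. Then $\{(g,\mu):g\in\mathcal J,\ \mu\in\cS_g\}$ is connected.
\end{lemma}
\begin{proof}
It suffices to treat compact $\mathcal J$. Split the set into two disjoint closed parts. Each fibre lies in one part, so the projections of the parts are disjoint compact sets covering $\mathcal J$. One of them is therefore empty.
\end{proof}

We use two classical facts about an operator $\sum_{j\ge1}X_j^2+X_0+b_0$ with smooth real coefficients, where the $X_j$ are vector fields. If the Lie algebra generated by $X_0,X_1,\dots$ has full rank everywhere, then its distributional null solutions are smooth \cite{Hor}. If a nonnegative smooth null solution vanishes at a point, then it vanishes along the integral curves of $X_j$, $j\ge1$, through that point \cite{Bony}.

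\begin{lemma}\label{reg}
Let $\rho(s)>0$, $u(s)$ and the positive definite matrix $\Pi(s)$ be given smooth functions on an open interval. Let $f=\rho(s)\mu_s(\mathrm dv)\dd s$ solve the linear equation \eqref{main} in distributions, where the $\mu_s$ are probability measures whose moments are locally essentially bounded in $s$. Then $f$ is smooth and positive, and $\int\varphi f\dd v$ is continuous in $s$ for every continuous $\varphi(s,v)$ of polynomial growth.
\end{lemma}
\begin{proof}
Take $X_j=(\Pi^{1/2}\nabla_v)_j$ and $X_0=-v_1\partial_s+(v-u)\cdot\nabla_v$. The $X_j$, $j\ge1$, span the velocity directions, and some $[X_j,X_0]$ has a nonzero $\partial_s$ component. Hence $f$ is smooth. By Fatou's lemma the moment bounds hold for every $s$, and the continuity follows by uniform integrability. In particular $\int f\dd v=\rho>0$ for every $s$. A zero at $(s_0,v_0)$ would force $f(s_0,\cdot)\equiv0$, so $f>0$.
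\end{proof}

\section{The coalescent model}\label{s3}

We work with an extended velocity $y=(c,z)\in\R^d\times\R$. The coordinate $z$ will record the effect of the shear. A \emph{configuration} is a finite, possibly empty, unordered list $w=(w_1,\dots,w_N)$ of vectors in $\R^{d+1}$. We write $-\beta_i$ for the first coordinate of $w_i$, $z_i$ for its last coordinate, and $W=\sum_iw_i$.

Let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with mean $s\in(0,1)$, and put
\begin{equation}\label{bridge}
X_s:=\sum_i(\xi_i-s)\,w_i,\qquad M_\varphi(s;w):=\frac{\E\,\varphi(X_s)}{h(s)} .
\end{equation}
Thus $X_s$ is the value at time $s$ of a bridge that makes the jumps $w_i$ at independent uniform times.

\begin{lemma}\label{alg}
Let $\varphi$ be a homogeneous polynomial of degree $k$.
\begin{enumerate}
\item[(a)] If $k=1$, then $M_\varphi=0$. If $k\ge2$, then $M_\varphi$ is a polynomial in $s$ of degree at most $k-2$, and $M_\varphi(0;w)=\sum_i\varphi(w_i)$.
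\item[(b)] $X_{1-s}$ has the law of $-X_s$.
\item[(c)] If all $\beta_i\ge0$, then the first coordinate of $X_s$ satisfies $\E(X_s^1)_+^4\le128\,s^2\,\E(X^1_{1/2})^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\E(\xi_i-s)^j=s(1-s)^j+(1-s)(-s)^j$ has degree at most $j$. Hence $\E\varphi(X_s)$ is a polynomial of degree at most $k$, and it vanishes at $s=0$ and $s=1$. For $k\ge2$, conditioning on the number of nonzero $\xi_i$ gives $\E\varphi(X_s)=s\sum_i\varphi(w_i)+O(s^2)$ for fixed $w$. This proves (a). Replacing $\xi_i$ by $1-\xi_i$ proves (b).

For (c), let $V=s\sum_i\beta_i^2$ and $\lambda\ge0$. Then
\[
\E e^{\lambda X_s^1}\le\prod_i\exp\big(s(e^{-\lambda\beta_i}-1+\lambda\beta_i)\big)\le e^{\lambda^2V/2}.
\]
So $\mathbb P(X_s^1>r)\le e^{-r^2/(2V)}$ for $r>0$, and $\E(X_s^1)_+^4\le8V^2$. Finally, $\sum_i\beta_i^2=4\,\E(X^1_{1/2})^2$, and we apply Jensen's inequality.
\end{proof}

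Let $w^{ij}$ be the configuration in which $w_i$ and $w_j$ are replaced by the single vector $w_i+w_j$. For a function $H$ of configurations, define
\begin{equation}\label{G}
\mathcal GH(w):=\sum_{i\ne j}\beta_i\big[H(w^{ij})-H(w)\big]-\sum_i\beta_i\,W\cdot\nabla_{w_i}H(w).
\end{equation}
When all $\beta_i\ge0$, this is a Markov generator: each pair merges at rate $\beta_i+\beta_j$, and $w_i$ drifts with velocity $-\beta_iW$. The next lemma shows that it reproduces free transport.

\begin{lemma}\label{key}
For every $\varphi\in C^\infty(\R^{d+1})$, $s\in(0,1)$ and configuration $w$,
\begin{equation}\label{inter}
\mathcal GM_\varphi=-\partial_sM_{c_1\varphi}.
\end{equation}
\end{lemma}
\begin{proof}
For fixed $s$ and $w$, each side is the action on $\varphi$ of a distribution with finite support. It therefore suffices to take $\varphi(y)=e^{\lambda\cdot y}$ with $\lambda\in\R^{d+1}$. Put
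\[
\ell_i=\lambda\cdot w_i,\qquad \delta_i=e^{\ell_i}-1,\qquad r_i=\frac{\delta_i}{1+s\delta_i},\qquad \Phi=\E e^{\lambda\cdot X_s}=\prod_ie^{-s\ell_i}(1+s\delta_i).
\]
Direct differentiation gives
\[
\partial_{\ell_i}\Phi=h\,r_i\Phi,\qquad \partial_s\Phi=\Phi\sum_j(r_j-\ell_j),\qquad\partial_sr_i=-r_i^2 .
\]
Hence $M_{c_1\varphi}=h^{-1}\partial_{\lambda_1}\Phi=-\Phi\sum_i\beta_ir_i$, and
\begin{equation}\label{calc}
-\partial_sM_{c_1\varphi}=\Phi\sum_{i\ne j}\beta_ir_ir_j-(\lambda\cdot W)\,\Phi\sum_i\beta_ir_i .
\end{equation}
On the other hand, merging $w_i$ and $w_j$ multiplies $\Phi$ by
\[
\frac{1+s(\delta_i+\delta_j+\delta_i\delta_j)}{(1+s\delta_i)(1+s\delta_j)}=1+h\,r_ir_j .
\]
Thus $M_\varphi(s;w^{ij})-M_\varphi(s;w)=\Phi r_ir_j$. Also $\nabla_{w_i}M_\varphi=\Phi r_i\lambda$. Substituting these two expressions in \eqref{G} gives the right-hand side of \eqref{calc}.
\end{proof}

\section{The linear Fokker--Planck equation}\label{s4}

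Let $\K y:=(c,\,z+c_1)$. For a parameter $g>0$ we consider the following problem, which involves neither $a$ nor $\alpha$.

\medskip
{\boldmath$({\rm FP}_g)$}: Find probability measures $(\mu_s)_{0<s<1}$ on $\R^{d+1}$ such that $F:=h^{-1}\mu_s(\mathrm dy)\dd s$ satisfies
\begin{equation}\label{lin}
\int\big[c_1\partial_s\psi-\K y\cdot\nabla_y\psi+gh\,\Delta_c\psi\big]\dd F=0\qquad\forall\psi\in C_c^\infty((0,1)\times\R^{d+1}).
\end{equation}
Requiring each $\mu_s$ to have unit mass prescribes the density of $F$. We write $m_\varphi(s):=h^{-1}\int\varphi\dd\mu_s$.

\subsection{A regularized problem, {\boldmath$({\rm FP}_g^\varepsilon)$}}

Let $\varepsilon\in(0,1]$ and $\Omega:=\{-\sqrt2\,e_1,\pm e_2,\dots,\pm e_d\}\subset\R^{d+1}$. We define a process $w(t)$, started from the empty configuration, by three rules:
\begin{enumerate}
\item for each $\omega\in\Omega$, the vector $\varepsilon\sqrt g\,\omega$ is appended at rate $\varepsilon^{-2}$;
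\item each pair $w_i,w_j$ merges at rate $\beta_i+\beta_j$;
\item between these events, $\dot w_i=-\K w_i-\beta_iW$.
\end{enumerate}
With $Z=\sum_iz_i$, the third rule gives
\[
\dot\beta_i=-\Big(1+\sum_j\beta_j\Big)\beta_i,\qquad \dot z_i=-z_i+\beta_i(1-Z),\qquad\dot Z=-Z+(1-Z)\sum_j\beta_j .
\]
All three rules therefore preserve the inequalities
\begin{equation}\label{cone}
\beta_i\ge0,\qquad z_i\ge0,\qquad Z\le1 .
\end{equation}
In particular, the merger rates are nonnegative.

Let $n_t$ be the Poisson number of vectors appended by time $t$. Up to that time there are at most $n_t$ mergers and at most $n_t$ vectors, and $\sum_i\beta_i\le\sqrt{2g}\,n_t$. The sum $R=\sum_i|w_i|$ does not increase at mergers, and $\dot R\le(2+\sum_i\beta_i)R$ between events. Thus
\[
R\le\sqrt{2g}\,n_t\exp\big((2+\sqrt{2g}\,n_t)t\big).
\]
Since $n_t$ has all exponential moments, the process is defined for all time, and the suprema of $N$ and $R$ over bounded time intervals have all moments. Dynkin's formula consequently applies to $M_\varphi(s;\cdot)$ whenever $\varphi$ is a polynomial or belongs to $C_c^\infty$.

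Let $\mu_s^t$ be the law of $X_s$ when $w=w(t)$ and the $\xi_i$ are independent of $w(t)$. Put $m_\varphi^t(s)=\E M_\varphi(s;w(t))$. By Lemma~\ref{key}, and because $X_s$ is linear in $w$, these laws solve

\medskip
{\boldmath$({\rm FP}_g^\varepsilon)$}:
\begin{equation}\label{app}
\partial_tm^t_\varphi+\partial_sm^t_{c_1\varphi}=-m^t_{\K y\cdot\nabla\varphi}+m^t_{J\varphi},
\end{equation}
where the effect of the first rule is
\[
J\varphi(y):=\frac1{\varepsilon^2}\sum_{\omega\in\Omega}\Big[(1-s)\,\varphi\big(y-s\varepsilon\sqrt g\,\omega\big)+s\,\varphi\big(y+(1-s)\varepsilon\sqrt g\,\omega\big)-\varphi(y)\Big].
\]
The first-order terms in the Taylor expansion of $J\varphi$ cancel, and $\sum_\Omega(\omega\cdot\nabla)^2=2\Delta_c$. Therefore
\begin{equation}\label{J}
|J\varphi(y)|\le Cgh\sup_{|y'-y|\le\sqrt{2g}}|\nabla^2\varphi(y')|,\qquad |J\varphi-gh\,\Delta_c\varphi|\le C\varepsilon g^{3/2}h\,\|\nabla^3\varphi\|_\infty .
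\end{equation}

\subsection{Uniform bounds on the solution of {\boldmath$({\rm FP}_g^\varepsilon)$}}

\begin{lemma}\label{unif}
For each even $k\ge2$ there is a constant $C_k$, independent of $g$, $\varepsilon$, $t$ and $s$, such that $m^t_{|y|^k}(s)\le C_kg^{k/2}$.
\end{lemma}
\begin{proof}
Let $Y_k(t)=\int_0^1m^t_{|y|^k}\dd s$ for even $k\ge2$, and let $Y_0=1$. We integrate \eqref{app} over $s$, with $\varphi=|y|^k$. By Lemma~\ref{alg}(a),(b), the transport term contributes
\[
m^t_{c_1|y|^k}(1)-m^t_{c_1|y|^k}(0)=2\,\E\sum_i\beta_i|w_i|^k\ge0 .
\]
Moreover $y\cdot\K y=|y|^2+c_1z\ge\frac12|y|^2$. Using \eqref{J} and $h\le1$, we obtain
\[
Y_k'\le-\tfrac k2Y_k+Cg\big(Y_{k-2}+g^{k/2-1}\big),\qquad Y_k(0)=0 .
\]
Induction on $k$ gives $Y_k\le Cg^{k/2}$. Since $m^t_{|y|^k}$ is a nonnegative polynomial of degree at most $k-2$, its supremum is bounded by a constant times its integral.
\end{proof}

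\subsection{Passage to the limit {\boldmath$\varepsilon\to0$}}

With the constants $C_k$ of Lemma~\ref{unif}, let $\cS_g$ be the set of solutions of $({\rm FP}_g)$ that satisfy the following conditions for almost every $s$.
\begin{enumerate}
\item[(S1)] If $\varphi$ is a homogeneous polynomial of degree $k\ge1$, then $m_\varphi$ is a polynomial of degree at most $k-2$ (zero if $k=1$). For even $k$, $m_{|y|^k}\le C_kg^{k/2}$.
\item[(S2)] $\int(c_1)_+^4\dd\mu_s\le32\,C_4\,g^2s^2$ and $m_{z^2}\le1$.
\item[(S3)] $\mu_{1-s}$ is the image of $\mu_s$ under $y\mapsto-y$, and $\mu_s$ is invariant under permutations and sign changes of $c_2,\dots,c_d$.
\end{enumerate}
We always identify the moments in (S1) with their polynomial representatives.

\begin{theorem}\label{thlin}
For every $g>0$ the set $\cS_g$ is nonempty, convex and weakly compact. For every interval $\mathcal J\subset(0,\infty)$, the set $\{(g,\mu):g\in\mathcal J,\ \mu\in\cS_g\}$ is connected. It is compact if $\mathcal J$ is compact, and the coefficients of each $m_\varphi$ are continuous functions on it.
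\end{theorem}
\begin{proof}
The laws $\mu^t$ satisfy (S1) by Lemmas~\ref{alg}(a) and~\ref{unif}. They satisfy (S2) by Lemma~\ref{alg}(c) and because $M_{z^2}=\sum_iz_i^2\le1$, by \eqref{cone}. They satisfy (S3) by Lemma~\ref{alg}(b) and the symmetry of the three rules. These conditions are convex. By \eqref{conv} they are also closed under weak convergence, even when $g$ varies in a compact interval, and the coefficients of $m_\varphi$ converge.

The averages $\bar\mu^\varepsilon=\varepsilon\int_0^{1/\varepsilon}\mu^t\dd t$ therefore have a weak limit point $\mu$ as $\varepsilon\to0$, which satisfies (S1)--(S3). Let $\chi\in C_c^\infty(0,1)$ and $\varphi\in C_c^\infty(\R^{d+1})$. Multiply \eqref{app} by $\chi$, integrate over $s$, and average over $t$. The time derivative contributes $O(\varepsilon)$, for fixed $\chi$ and $\varphi$. By \eqref{J}, the limit is \eqref{lin} with $\psi=\chi\varphi$. Such products span a dense set of test functions, so $\mu\in\cS_g$.

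The identity \eqref{lin} is linear in $\mu$ and passes to weak limits in $(g,\mu)$. This proves convexity and compactness. Connectedness follows from Lemma~\ref{conn}.
\end{proof}

\subsection{Bounds on the second moments}

Let $\mu\in\cS_g$. By (S1) and a cut-off, \eqref{lin} extends to test functions that are compactly supported in $s$ and have derivatives of polynomial growth in $y$. In particular, for every polynomial $\varphi$,
\begin{equation}\label{hier}
m_{c_1\varphi}'=-m_{\K y\cdot\nabla\varphi}+gh\,m_{\Delta_c\varphi}.
\end{equation}
For a monomial $\varphi$ of degree $k\ge2$, (S1) gives
\begin{equation}\label{crude}
m_\varphi=O(g^{k/2}),
\end{equation}
where odd $k$ is handled by the Cauchy--Schwarz inequality. The second moments are constants, which we denote by
\begin{equation}\label{ABsz}
m_{c_1^2}=Ag,\qquad m_{c_j^2}=Bg\quad(2\le j\le d),\qquad m_{c_1z}=-\sigma,\qquad m_{z^2}=\zeta .
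\end{equation}
The other second moments vanish by (S3).

\begin{lemma}\label{second}
We have $0<A<1$, $0\le B\le1$, $\sigma>0$ and $0<\zeta\le1$. Uniformly over $\mu\in\cS_g$,
\begin{align}
&A\asymp g^{-1/3},\qquad\sigma\asymp g^{1/3},\qquad\zeta\asymp1&&\text{for }g\ge1,\label{large}\\
&A=1-g+O(g^2),\qquad B=1-\tfrac13g+O(g^2),\qquad\sigma,\zeta=\tfrac12g+O(g^2)&&\text{for }g\le1.\label{small}
\end{align}
\end{lemma}
\begin{proof}
For a polynomial $\varphi$ with $\varphi(0)=0$, let $\langle\varphi\rangle:=-m_{c_1\varphi}(0)$. This is the flux of $\varphi$ into the wall $s=0$. Suppose that $\varphi\ge0$. Since $\varphi^{4/3}\le\varphi+\varphi^2$, H\"older's inequality, (S1) and (S2) give, for fixed $g$ and as $s\to0$,
\begin{equation}\label{wall}
\frac1h\int(c_1)_+\varphi\dd\mu_s\le\frac1h\Big(\int(c_1)_+^4\dd\mu_s\Big)^{1/4}\Big(\int\varphi^{4/3}\dd\mu_s\Big)^{3/4}=O(s^{1/4}).
\end{equation}
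Hence $\langle\varphi\rangle\ge0$. It follows that $\langle\varphi_1\varphi_2\rangle^2\le\langle\varphi_1^2\rangle\langle\varphi_2^2\rangle$ for polynomials vanishing at the origin.

If $\varphi$ is even, then $m_{c_1\varphi}(1)=\langle\varphi\rangle$ by (S3). Integrating \eqref{hier} over $(0,1)$ therefore yields
\begin{equation}\label{flux}
\begin{gathered}
b:=\langle c_1^2\rangle=g(1-A),\qquad\langle c_2^2\rangle=g(1-B),\qquad\langle c_1^4\rangle\le Ag^2,\\
\langle c_1z\rangle=\sigma-\tfrac12Ag,\qquad\langle z^2\rangle=\sigma-\zeta .
\end{gathered}
\end{equation}
Thus $A,B\in[0,1]$ and $\sigma\ge\zeta\ge0$.

We have $m_{c_1^3}=(2s-1)b$. Equation \eqref{hier} with $\varphi=c_1^3$ then gives $m_{c_1^4}=r+3bh$, where
\[
r=-\langle c_1^3\rangle\le\langle c_1^2\rangle^{1/2}\langle c_1^4\rangle^{1/2}\le g\,(bA)^{1/2}.
\]
We apply the Cauchy--Schwarz inequalities $m_{c_1^3}^2\le m_{c_1^2}m_{c_1^4}$ at $s=0$ and $h\,m_{c_1^2}^2\le m_{c_1^4}$ at $s=\frac12$. They give
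\begin{equation}\label{two}
b^2\le g^2A^{3/2}b^{1/2},\qquad A^2g^2\le4g\,(bA)^{1/2}+3b .
\end{equation}
The first inequality says that $1-A\le Ag^{1/3}$, so $A\ge(1+g^{1/3})^{-1}>0$. The second then forces $b>0$, that is, $A<1$. Since $b\le g$, it also gives $A\le4g^{-1/3}$ for $g\ge1$.

Next, the Cauchy--Schwarz inequalities for $\langle\cdot\rangle$ and for $\mu_s$ give
\begin{equation}\label{sz}
\big(\tfrac12Ag-\sigma\big)^2\le g\sigma,\qquad\sigma^2\le Ag\,\zeta .
\end{equation}
So $\sigma>0$ and $\zeta>0$, while $\zeta\le1$ by (S2). Let $g\ge1$. The second inequality in \eqref{sz} gives $\sigma\le Cg^{1/3}$ and $\sigma\le g$. The first then gives $\frac12Ag\le2\sqrt{g\sigma}$, so $\sigma\ge g^{1/3}/C$. The second now gives $\zeta\ge1/C$. This proves \eqref{large}.

Let $g\le1$. On homogeneous polynomials of degree $k\ge1$, the operator $\K y\cdot\nabla=k+c_1\partial_z$ is invertible. Hence \eqref{hier} and \eqref{crude} show that the moments of order three are $O(g^2)$, and then that those of order five are $O(g^3)$. By \eqref{flux}, $A,B=1+O(g)$ and $\sigma,\zeta=\frac12g+O(g^2)$. Equation \eqref{hier} with $\varphi=c_1^4$ and $\varphi=c_1^2c_2^2$ gives
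\[
m_{c_1^4}=3g^2h+O(g^3),\qquad m_{c_1^2c_2^2}=g^2h+O(g^3).
\]
Finally, \eqref{hier} with $\varphi=c_1^3$ and $\varphi=c_1c_2^2$, evaluated at $s=0$, gives $\langle c_1^2\rangle=g^2+O(g^3)$ and $\langle c_2^2\rangle=\frac13g^2+O(g^3)$. Together with \eqref{flux}, this proves \eqref{small}.
\end{proof}

\section{The Couette flow}\label{s5}

The solutions in $\cS_g$ already have the right dependence on $s$. What remains of the nonlinear problem is a finite system of algebraic equations.

\begin{theorem}\label{thC}
Let $d\ge2$ and $\alpha<1$. There is $a_*\in(0,\infty]$, with $a_*=\infty$ if $\alpha>-1/(d-1)$, such that problem $({\rm C})$ has a solution for every $a\in(0,a_*)$. The solutions constructed have $\eta>0$ and
\begin{equation}\label{heat}
q=-p\,\kappa\,\frac{\mathrm d\theta}{\mathrm ds},\qquad\text{where }\kappa\in\R^d\text{ is constant and }\ \kappa_1=\frac{a^2\eta}{2\gamma}.
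\end{equation}
As $a\to0$, they recover the Navier--Stokes coefficients \eqref{NS}:
\begin{equation}\label{asmall}
\gamma=\frac{3a^2}{2(d+2)(1-\alpha)}+O(a^4),\qquad\eta=\frac1{2(1-\alpha)}+O(a^2),\qquad\kappa_1=\frac{d+2}6+O(a^2).
\end{equation}
If $\alpha>-1/(d-1)$, then, as $a\to\infty$,
\begin{equation}\label{alarge}
\gamma\asymp a^2,\qquad\eta\asymp\kappa_1\asymp a^{-4/3},\qquad P_{11}/p\asymp a^{-2/3}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a change of variables.} Fix $g>0$ and $\mu\in\cS_g$. For parameters $a\ge0$, $\tau\in\R$ and $g_2,g_3\ge0$, define $\T:\R^{d+1}\to\R^d$ by
\[
(\T y)_1=c_1,\qquad(\T y)_2=a(z+\tau c_1)+\sqrt{g_2/g}\;c_2,\qquad(\T y)_j=\sqrt{g_3/g}\;c_j\quad(3\le j\le d).
\]
Let $f$ be the image of $F$ under $(s,y)\mapsto(s,\,as\,e_2+\T y)$. Note that $\T\K y=\T y+ac_1e_2$. Inserting the test function $\psi(s,as\,e_2+\T y)$ in \eqref{lin}, we find that, in distributions,
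\begin{equation}\label{push}
v_1\partial_sf=\nabla_v\cdot\big[(v-as\,e_2)f+h\,\Gamma\nabla_vf\big].
\end{equation}
By (S1) and \eqref{ABsz}, $f$ has $\rho=1/h$, $u=as\,e_2$ and $\Theta=h\Sigma$. The symmetric matrices $\Gamma$ and $\Sigma$ have the entries
\begin{align*}
\Gamma_{11}&=g,&\Gamma_{12}&=a\tau g,&\Gamma_{22}&=a^2\tau^2g+g_2,&\Gamma_{jj}&=g_3,\\
\Sigma_{11}&=Ag,&\Sigma_{12}&=a(\tau Ag-\sigma),&\Sigma_{22}&=a^2D+Bg_2,&\Sigma_{jj}&=Bg_3,
\end{align*}
for $j\ge3$, and their other entries vanish. Here
\[
D:=m_{(z+\tau c_1)^2}=\zeta-2\tau\sigma+\tau^2Ag .
\]
We claim that $D>0$. Otherwise $z+\tau c_1=0$ almost everywhere with respect to $F$, and \eqref{hier} with $\varphi=(z+\tau c_1)^2$ reads $0=2g\tau^2$. But then $D=\zeta>0$.

Equation \eqref{push} is the nonlinear equation \eqref{main} provided that, for some $\gamma$,
\begin{equation}\label{close}
\Gamma=(1-\alpha)\gamma I+\alpha\Sigma,\qquad\tr\Sigma=d\gamma .
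\end{equation}

\emph{Step 2: the algebraic system.} By Lemma~\ref{second}, $1-\alpha A$ and $1-\alpha B$ are positive. The first equation in \eqref{close} is satisfied, for any $a$, by
\begin{equation}\label{par}
\gamma=\frac{g(1-\alpha A)}{1-\alpha},\quad\tau=-\frac{\alpha\sigma}{g(1-\alpha A)},\quad g_3=\frac{g(1-\alpha A)}{1-\alpha B},\quad g_2=g_3+a^2\,\frac{\alpha D-\tau^2g}{1-\alpha B}.
\end{equation}
With these choices, $g_2$ and $\tr\Sigma$ are affine functions of $a^2$, and
\begin{equation}\label{aeq}
d\gamma-\tr\Sigma=\frac{g(1-A)+(d-1)g_3(1-B)}{1-\alpha}-a^2\,\frac{D-B\tau^2g}{1-\alpha B}.
\end{equation}
The first term on the right is positive. We need \eqref{aeq} to vanish at some $a>0$ for which $g_2>0$.

Suppose first that $\alpha>-1/(d-1)$. Let $\mathcal I$ be the set of values $a^2\ge0$ for which $g_2\ge0$ and $\tr\Sigma\le d\gamma$. It is a closed interval, and both inequalities are strict at $a=0$. It is bounded, because $a^2D\le\tr\Sigma\le d\gamma$ on $\mathcal I$. On $\mathcal I$ the eigenvalues of $\Sigma$ lie in $[0,d\gamma]$. The first equation in \eqref{close} therefore gives
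\[
\Gamma\ge\gamma\,\min\{1-\alpha,\ 1+(d-1)\alpha\}\,I>0,
\]
so that $g_2>0$ throughout $\mathcal I$. Consequently \eqref{aeq} vanishes at the right endpoint of $\mathcal I$. In particular, $D-B\tau^2g>0$.

Now let $\alpha<1$ be arbitrary and $g\to0$. By \eqref{small},
\[
\gamma,\ g_3=g+O(g^2),\qquad\tau=-\frac{\alpha}{2(1-\alpha)}+O(g),\qquad D-B\tau^2g=\frac g{2(1-\alpha)}+O(g^2).
\]
So \eqref{aeq} vanishes at
\begin{equation}\label{ag}
a^2=\tfrac23(d+2)(1-\alpha)\,g+O(g^2),
\end{equation}
and there $g_2=g+O(g^2)$. This is positive for $g\le g_0$, with $g_0$ depending only on $d$ and $\alpha$.

\emph{Step 3: the range of shear rates.} Let $\mathcal J=(0,\infty)$ if $\alpha>-1/(d-1)$, and $\mathcal J=(0,g_0]$ otherwise. The root $a$ of \eqref{aeq} is a positive continuous function on the set $\{(g,\mu):g\in\mathcal J,\ \mu\in\cS_g\}$, which is connected by Theorem~\ref{thlin}. Its range is thus an interval, and by \eqref{ag} the infimum is $0$. Let $a_*$ be the supremum.

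If $\mathcal J=(0,\infty)$ and $g\to\infty$, then \eqref{large} gives
\[
\gamma\asymp g_3\asymp g,\qquad\tau=O(g^{-2/3}),\qquad D-B\tau^2g=\zeta+O(g^{-1/3})\asymp1 .
\]
The first term on the right of \eqref{aeq} is then of order $g$. Hence $a^2\asymp g$, and $a_*=\infty$.

\emph{Step 4: properties of the solution.} Given $a\in(0,a_*)$, choose $(g,\mu)$ at which the root equals $a$. Since $g_2,g_3>0$, the matrix $\Pi=h\Gamma$ is positive definite. By Lemma~\ref{reg}, $f$ is smooth and positive, and the moment identities hold for every $s$. This gives (i) in Definition~\ref{defC}. Property (ii) follows from (S1). Property (iii) follows from \eqref{wall} with $\varphi=|\T y|^2$, and from (S3).

By (S1) and (S3), the third moments are constant multiples of $1-2s$. So $q=-p\kappa\theta'$ for a constant vector $\kappa$. Testing \eqref{push} with $\frac12|v-u|^2$, and using $\tr\Gamma=\tr\Sigma$, gives $q_1'=-aP_{12}$. This is $2\gamma^2\kappa_1=a^2\gamma\eta$, which proves \eqref{heat}. By \eqref{par},
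\[
\eta=\frac{\sigma}{\gamma(1-\alpha A)}>0,\qquad\frac{P_{11}}p=\frac{Ag}\gamma .
\]
By compactness, $a$ stays in a compact subset of $(0,\infty)$ when $g$ stays in a compact subset of $\mathcal J$. Hence $a\to0$ forces $g\to0$, and $a\to\infty$ forces $g\to\infty$. Now \eqref{asmall} follows from \eqref{small} and \eqref{ag}, and \eqref{alarge} follows from \eqref{large} and $a^2\asymp g$.
\end{proof}

\section{The Fourier flow}\label{s6}

Magnifying a neighbourhood of one wall as $g\to0$ produces a state of pure heat conduction.

\begin{theorem}\label{thF}
For $d\ge2$ and $\alpha<1$, problem $({\rm F})$ has exactly one solution. It is smooth, positive and independent of $\alpha$. For $\lambda\in\R^d$ near $0$,
\begin{equation}\label{levy}
\int e^{\lambda\cdot v}f(s,v)\dd v=\frac{e^{s\Psi(\lambda)}}s ,
\end{equation}
where $\Psi$ is the analytic solution of
\begin{equation}\label{Psi}
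(\lambda+\Psi e_1)\cdot\nabla\Psi=|\lambda|^2,\qquad\Psi=\tfrac12|\lambda|^2+O(|\lambda|^3).
\end{equation}
The probability densities $sf(s,\cdot)$ form a convolution semigroup. Fourier's law holds exactly, with the conductivity in \eqref{NS}:
\[
q=-\frac{d+2}6\,p\,\frac{\mathrm d\theta}{\mathrm ds}\,e_1\qquad\text{for all }s>0 .
\]
\end{theorem}

The local Knudsen number of this flow is $\sqrt\theta\,\theta'/\theta=s^{-1/2}$, which takes every positive value.

\begin{proof}
\emph{Existence.} Let $g\le1$ and $\mu\in\cS_g$. Let $N_{k,j}$ be the largest modulus of the coefficient of $s^j$ in $m_\varphi$, over monomials $\varphi(c)$ of degree $k\ge1$. We set $N_{k,j}=0$ for $j<0$. For $k\ge3$, \eqref{hier} gives
\begin{equation}\label{rec}
N_{k,j}\le C\big(N_{k+1,j+1}+gN_{k-2,j-1}+gN_{k-2,j-2}\big).
\end{equation}
We claim that $N_{k,j}=O(g^n)$ whenever $1\le n\le k-1-j$. For $n=1$ this follows from \eqref{crude}. If it holds for $n-1$, the last two terms in \eqref{rec} are $O(g^n)$. Iterating \eqref{rec} then gives $N_{k,j}\le CN_{k+2n,j+2n}+O(g^n)$, and \eqref{crude} completes the induction.

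For $0<s<1/g$, let $\tilde\mu_s$ be the law of $v=c/g$ under $\mu_{gs}$. By \eqref{lin}, the measure $f_g=\tilde\mu_s(\mathrm dv)\dd s/(s(1-gs))$ solves
\[
v_1\partial_sf_g=\nabla_v\cdot\big[vf_g+s(1-gs)\nabla_vf_g\big].
\]
Its moments of order $k\ge2$ are the polynomials $g^{1-k}m_\varphi(gs)$. The coefficient of $s^j$ in them is at most $g^{j+1-k}N_{k,j}$ in modulus. It is bounded by the claim, and by \eqref{crude} it tends to zero if $j>k/2-1$. The first moments vanish, and the matrix of second moments tends to $I$ by \eqref{small}.

We apply \eqref{conv} on bounded intervals of $s$, along a diagonal sequence $g\to0$. The limit $f$ has the moments required in Definition~\ref{defF}, and it solves
\begin{equation}\label{Feq}
v_1\partial_sf=\nabla_v\cdot[vf+s\nabla_vf].
\end{equation}
Since $\Theta=sI$ gives $\Pi=sI$, this is \eqref{main} for every $\alpha$. By Lemma~\ref{reg}, $f$ is smooth and positive.

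\emph{Uniqueness.} Any solution of $({\rm F})$ satisfies \eqref{Feq}. Its moments $m_\varphi=\int\varphi f\dd v$ therefore satisfy
\begin{equation}\label{Fh}
k\,m_\varphi=-m_{v_1\varphi}'+s\,m_{\Delta\varphi}
\end{equation}
for $\varphi$ homogeneous of degree $k\ge2$, with the moments of order $0$ and $1$ prescribed.

Consider two solutions of \eqref{Fh} that are polynomials of degree at most $k/2-1$, and define $N_{k,j}$ as before from their difference. Then $N_{k,j}=0$ if $k\le1$ or $j>k/2-1$, and otherwise $N_{k,j}\le C(N_{k+1,j+1}+N_{k-2,j-1})$. In particular, $N_{k,j}=0$ if $k-j\le1$. Arguing by induction on $k-j$, we may drop the last term. Iteration then bounds $N_{k,j}$ by a multiple of $N_{k+n,j+n}$, which is zero for large $n$. So the moments are unique.

To compute them, write $\Psi=\sum_{n\ge2}\Psi_n$, with $\Psi_n$ homogeneous of degree $n$. Equation \eqref{Psi} is equivalent to
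\[
\Psi_2=\tfrac12|\lambda|^2,\qquad n\Psi_n=-\tfrac12\,\partial_{\lambda_1}\sum_{i+j=n+1}\Psi_i\Psi_j\quad(n\ge3).
\]
In the $\ell^1$ norm of the coefficients, $\|\Psi_n\|\le\sum_{i+j=n+1}\|\Psi_i\|\,\|\Psi_j\|$. Comparison with the Catalan numbers gives $\|\Psi_n\|\le C^n$, so the series converges near $0$. By \eqref{Psi}, the function $G=s^{-1}e^{s\Psi}$ satisfies
\[
\partial_s\partial_{\lambda_1}G=\Psi\,\partial_{\lambda_1}\Psi\;e^{s\Psi}=s|\lambda|^2G-\lambda\cdot\nabla G .
\]
Its derivatives in $\lambda$ at $\lambda=0$ therefore solve \eqref{Fh}. They take the prescribed values at orders $0$ and $1$, and at order $k\ge2$ they have degree at most $k/2-1$ in $s$. Hence they are the moments of $f$.

The moment series converges near $0$, so \eqref{levy} holds and determines $f$. The semigroup property follows from \eqref{levy}. Finally, $\Psi_3=-\frac16\lambda_1|\lambda|^2$, so $q=\frac12\nabla\Delta\Psi_3=-\frac{d+2}6e_1$, while $p=\theta'=1$.
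\end{proof}

\section{Concluding remarks: the sign condition and other collision operators}\label{s7}

The identity \eqref{inter} holds for all configurations, but it defines a Markov process only when the merger rates are nonnegative. This is why the diffusion in the normal direction was approximated by jumps of one sign. Friction and shear respect that sign. The Boltzmann and Landau operators rotate velocities, and so create vectors $w_i$ with $\beta_i<0$. For them \eqref{G} is no longer a Markov generator, and the argument does not produce a nonnegative solution.

Two further limitations should be recorded. First, for $d=3$ the Prandtl number $2/3$ corresponds to $\alpha=-5/4$. For this value Theorem~\ref{thF} is unrestricted, but Theorem~\ref{thC} covers only an interval of shear rates, since $\Pi$ need not remain positive definite. We have not treated the variant in \cite{MM} in which $\alpha$ depends on $\Theta$. Second, we do not prove that the solution of $({\rm C})$ is unique. The estimates \eqref{asmall} and \eqref{alarge} hold uniformly over all the solutions constructed here.

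\begin{thebibliography}{99}

\bibitem{AMN} E.~S. Asmolov, N.~K. Makashev and V.~I. Nosik, Heat transfer between plane parallel plates in a gas of Maxwellian molecules, \emph{Sov. Phys. Dokl.} 24 (1979), 892--894.

\bibitem{BS} J.~W. Barrett and E. S\"uli, Existence of global weak solutions to the kinetic Hookean dumbbell model for incompressible dilute polymeric fluids, \emph{Nonlinear Anal. Real World Appl.} 39 (2018), 362--395.

\bibitem{Ber98} J. Bertoin, The inviscid Burgers equation with Brownian initial velocity, \emph{Comm. Math. Phys.} 193 (1998), 397--406.

\bibitem{Ber} J. Bertoin, Eternal additive coalescents and certain bridges with exchangeable increments, \emph{Ann. Probab.} 29 (2001), 344--360.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

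\bibitem{BSD} J.~J. Brey, A. Santos and J.~W. Dufty, Heat and momentum transport far from equilibrium, \emph{Phys. Rev. A} 36 (1987), 2842--2849.

\bibitem{CD} L. Carraro and J. Duchon, \'Equation de Burgers avec conditions initiales \`a accroissements ind\'ependants et homog\`enes, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 431--458.

\bibitem{CS} Y.-P. Choi and S. Song, Global weak solutions to nonlinear kinetic Fokker--Planck equations in bounded domains under physical initial data, arXiv:2510.06656.

\bibitem{Dou} J.~P. Dougherty, Model Fokker--Planck equation for a plasma and its solution, \emph{Phys. Fluids} 7 (1964), 1788--1799.

\bibitem{EM} J. Evans and R. Medina, Existence and stability of non-equilibrium steady states of a weakly non-linear kinetic Fokker--Planck equation in a domain, arXiv:2506.03632.

\bibitem{GL} V. Garz\'o and M. L\'opez de Haro, Nonlinear transport for a dilute gas in steady Couette flow, \emph{Phys. Fluids} 9 (1997), 776--787.

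\bibitem{GS} V. Garz\'o and A. Santos, \emph{Kinetic Theory of Gases in Shear Flows: Nonlinear Transport}, Kluwer, Dordrecht, 2003.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{JTH} P. Jenny, M. Torrilhon and S. Heinz, A solution algorithm for the fluid dynamic equations based on a stochastic model for molecular motion, \emph{J. Comput. Phys.} 229 (2010), 1077--1098.

\bibitem{Kal} O. Kallenberg, Canonical representations and convergence criteria for processes with interchangeable increments, \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973), 23--36.

\bibitem{KDSB} C.~S. Kim, J.~W. Dufty, A. Santos and J.~J. Brey, Analysis of nonlinear transport in Couette flow, \emph{Phys. Rev. A} 40 (1989), 7165--7174.

\bibitem{LFH} J.~L. Lebowitz, H.~L. Frisch and E. Helfand, Nonequilibrium distribution functions in a fluid, \emph{Phys. Fluids} 3 (1960), 325--338.

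\bibitem{MN} N.~K. Makashev and V.~I. Nosik, Steady Couette flow (with heat transfer) of a gas of Maxwellian molecules, \emph{Sov. Phys. Dokl.} 25 (1981), 589--591.

\bibitem{MM} J. Mathiaud and L. Mieussens, A Fokker--Planck model of the Boltzmann equation with correct Prandtl number, \emph{J. Stat. Phys.} 162 (2016), 397--414.

\bibitem{San} A. Santos, Solutions of the moment hierarchy in the kinetic theory of Maxwell models, \emph{Contin. Mech. Thermodyn.} 21 (2009), 361--387.

\bibitem{SBKD} A. Santos, J.~J. Brey, C.~S. Kim and J.~W. Dufty, Velocity distribution for a gas with steady heat flow, \emph{Phys. Rev. A} 39 (1989), 320--327.

\bibitem{Song} S. Song, Weakly inhomogeneous solutions to a nonlinear Vlasov--Fokker--Planck equation in a domain, arXiv:2606.15585.

\bibitem{TS} M. Tij and A. Santos, Combined heat and momentum transport in a dilute gas, \emph{Phys. Fluids} 7 (1995), 2858--2866.

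\end{thebibliography}

\end{document}
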